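\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\chara}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Tight sphere products and graded Betti numbers]
{Tight triangulations of sphere products and graded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

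\begin{abstract}
K\"uhnel and Lutz conjectured that a triangulation of $S^i \times S^j$, where $i \leq j$, is tight if and only if it has $i+2j+4$ vertices. We prove this for all $i$ and $j$, with the customary coefficients $\F_2$. The main step uses the graded Betti numbers of a tight triangulation to assemble its empty simplices into a second manifold. It also follows that tight triangulations of closed manifolds with total mod $2$ Betti number four are vertex-minimal. Over other fields we obtain the same vertex number unless $i$ and $j$ are odd and $i+4 \leq j < 2i$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a connected simplicial complex with vertex set $V$, and let $K$ be a field. For $X \subseteq V$, denote by $\Delta_X$ the complex of all faces contained in $X$. Then $\Delta$ is called {\em $K$-tight} if all the maps
\[
H_*(\Delta_X; K) \to H_*(\Delta; K), \qquad X \subseteq V,
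\]
are injective (cf.\ \cite{Kuehnel}). As is customary (cf., e.g., \cite{BDSS}), {\em tight} will mean $\F_2$-tight. Tightness is a combinatorial analogue of minimal total absolute curvature, and it is closely tied to having few vertices.

Products of spheres are a basic test case for this connection. Brehm and K\"uhnel \cite{BK} showed that a combinatorial triangulation of $S^i \times S^j$, $1 \leq i \leq j$, needs at least $i+2j+4$ vertices. This number is attained by tight triangulations of $S^2 \times S^3$, of $S^3 \times S^3$, and of $S^1 \times S^j$ for odd $j$. The census \cite{KL} of 1999 proposes that this is the rule.

\begin{conjecture}[K\"uhnel, Lutz] \label{conj}
A combinatorial triangulation of $S^i \times S^j$, $1 \leq i \leq j$, is tight if and only if it has exactly $i+2j+4$ vertices.
\end{conjecture}

The closest earlier work is due to Murai \cite{Murai}. He proved the ``if'' part for triangulations with polytopal vertex links, and the ``only if'' part for $j > 2i$. The hypothesis on the links can now be removed by the Lefschetz theorem for spheres. Thus the problem is the ``only if'' part. For $i = j$ it follows from \cite{Kuehnel}, and for $(i,j) = (1,2)$ from \cite{BDS}. For $j = i+1$, Spreer \cite{Spreer} gave an upper bound on the number of vertices. To our knowledge, all cases with $2 \leq i < j \leq 2i$ have been open. In this range the homology groups do not determine the answer. Indeed, $SU(3)/SO(3)$ has the mod $2$ homology of $S^2 \times S^3$, but it has a tight triangulation with $13$ vertices instead of $12$ (cf.\ \cite{KL}).

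In this note we prove Conjecture \ref{conj}, for arbitrary triangulations (Corollary \ref{cor-conj}). For the ``if'' part we use Betti number estimates as in Nagel \cite{Nagel}. He treats the empty simplices of a polytope as the first graded Betti numbers of its Stanley-Reisner ring, and he controls these by the Lefschetz property and the self-duality of the resolution.

In Section \ref{sec-empty} we consider the empty simplices that avoid a fixed facet. Tightness forces all but the top multigraded Betti numbers of the ideal they generate to be at most one. Hence their complements are the facets of a homology manifold. Poincar\'e duality for this manifold leaves just two possible vertex numbers, $i+2j+4$ and $3j+4$ (Theorem \ref{thm-two}). This is the main new step, and it works over every field.

In Section \ref{sec-conj} we show that a Steenrod square decides between the two numbers (Theorem \ref{thm-main}). This gives the conjecture and explains the example above. It also shows that a tight triangulation of a closed manifold with total mod $2$ Betti number four has the least possible number of vertices (Corollary \ref{cor-minimal}).

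A complex is also often called tight if it is $K$-tight for at least one field $K$. Section \ref{sec-fields} establishes Conjecture \ref{conj} for this wider notion unless $i$ and $j$ are odd and $i+4 \leq j < 2i$. In that range we have not been able to exclude triangulations with exactly $3j+4$ vertices that are $K$-tight only in characteristics other than two.

\section{Empty simplices of tight triangulations} \label{sec-empty}

In this section $K$ is any field, and homology has coefficients in $K$. We first collect some standard facts (cf.\ \cite{MS}, \cite{Munkres}).

Let $\Gamma$ be a simplicial complex on a ground set $W$, whose elements need not all be vertices. An {\em empty simplex} of $\Gamma$ is a minimal non-face. The empty simplices correspond to the minimal generators of the ideal defining the Stanley-Reisner ring $K[\Gamma]$. More generally, Hochster's formula gives all its multigraded Betti numbers:
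\begin{equation} \label{eq-hochster}
\beta_{q, X}(K[\Gamma]) = \dim_K \tH_{|X|-q-1}(\Gamma_X) \qquad (X \subseteq W).
\end{equation}
If $W \notin \Gamma$, then the {\em Alexander dual} is $\Gamma^\vee := \{F \subseteq W \mid W \setminus F \notin \Gamma\}$. Its facets are the complements of the empty simplices of $\Gamma$, and
\begin{equation} \label{eq-alexander}
\tH_q(\Gamma^\vee) \cong \tH^{|W|-3-q}(\Gamma), \qquad \lk_{\Gamma^\vee} F = (\Gamma_{W \setminus F})^\vee \quad (F \in \Gamma^\vee).
\end{equation}
The dual of an induced subcomplex $\Gamma_X$ is always formed on the ground set $X$.

A {\em homology $d$-manifold} is a connected complex $\Delta$ in which the link of each non-empty face $F$ has the homology of $S^{d-|F|}$. It is {\em orientable} if $H_d(\Delta) \neq 0$. Then Poincar\'e-Lefschetz duality provides, for every subset $X$ of the vertex set $V$,
\begin{equation} \label{eq-lefschetz}
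H_r(\Delta, \Delta_X) \cong H^{d-r}(\Delta_{V \setminus X}).
\end{equation}
It identifies $H_r(\Delta) \to H_r(\Delta, \Delta_X)$ with the restriction $H^{d-r}(\Delta) \to H^{d-r}(\Delta_{V \setminus X})$. We write $b_r$ for the dimension of $H_r$, and we set
\[
\beta_X := \sum_q \beta_{q,X}(K[\Delta]) = \dim_K \tH_*(\Delta_X).
\]

\begin{lemma} \label{lem-tight}
Let $\Delta$ be a $K$-tight orientable homology $d$-manifold, and let $\emptyset \neq X \subsetneq V$. Then:
\begin{itemize}
\item[(a)] If $\emptyset \neq X' \subseteq X$, then $\tH_*(\Delta_{X'}) \to \tH_*(\Delta_X)$ is injective.
\item[(b)] $\beta_X = 0$ if and only if $X$ is a face.
\item[(c)] $\beta_X + \beta_{V \setminus X} = b_1(\Delta) + \dots + b_{d-1}(\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map in (a) is injective because its composition with the map to $\tH_*(\Delta)$ is. A non-face contains an empty simplex $T$, and $\Delta_T$ is a sphere. Thus (a) implies (b). Tightness and (\ref{eq-lefschetz}) give $b_r(\Delta_X) + b_{d-r}(\Delta_{V \setminus X}) = b_r(\Delta)$. Summing over $r$ we get (c).
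\end{proof}

\begin{notation} \label{not}
Let $1 \leq i \leq j$ and $d := i+j$. We say that $\Delta$ has {\em type $(i,j)$ over $K$} if it is a homology $d$-manifold with the homology groups of $S^i \times S^j$. In this case we put
\[
n := |V|, \qquad k := j-i, \qquad p := n - (i+2j+4).
\]
Moreover, we fix a facet $U$ of $\Delta$ and set
\[
W := V \setminus U, \qquad N := (\Delta_W)^\vee.
\]
Note that $|W| = p+j+3$.
\end{notation}

The next lemma shows in particular that $W \notin \Delta$, so that $N$ is defined. It does not need tightness, and it contains the bound of Brehm and K\"uhnel.

\begin{lemma} \label{lem-N}
Let $\Delta$ have type $(i,j)$. If $F$ is a non-empty face, then $H_d(\Delta_{V \setminus F}) = 0$, and $H_r(\Delta_{V \setminus F}) \to H_r(\Delta)$ is bijective for $r < d$. Furthermore, $p \geq 0$ and $N$ has the homology of $S^p \vee S^{p+k}$.
\end{lemma}

\begin{proof}
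Since $\Delta_F$ is a simplex, (\ref{eq-lefschetz}) shows that $H_r(\Delta, \Delta_{V \setminus F}) = 0$ for $r \neq d$ and that $H_d(\Delta) \to H_d(\Delta, \Delta_{V \setminus F})$ is bijective. This gives the first claim. So $\Delta_W$ has the homology of $S^i \vee S^j$. By (\ref{eq-alexander}), $\tH_*(N)$ has a basis of two elements, of degrees $p$ and $p+k$. The only complex with reduced homology in a negative degree is $\{\emptyset\}$, and its reduced homology is one-dimensional. Hence $p \geq 0$.
\end{proof}

We come to the key result.

\begin{theorem} \label{thm-two}
Let $\Delta$ be $K$-tight and of type $(i,j)$ over $K$. Then either $n = i+2j+4$, or all of the following hold:
\begin{itemize}
\item[(i)] $i < j$ and $p = k$, that is, $n = 3j+4$;
\item[(ii)] $N$ is an orientable homology $2k$-manifold;
\item[(iii)] $H^*(N) \cong K[u]/(u^3)$, where $u$ has degree $k$.
\end{itemize}
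\end{theorem}

\begin{proof}
Assume $p > 0$. Then $N$ is connected by Lemma \ref{lem-N}.

Let $F$ be a non-empty face of $N$ and put $X := W \setminus F$. By the definition of $N$, the set $X$ is not a face of $\Delta$. Its complement $V \setminus X = U \cup F$ is not a face either, because $U$ is a facet. By Lemma \ref{lem-tight}, the numbers $\beta_X$ and $\beta_{V \setminus X}$ are positive with sum two. Hence $\beta_X = 1$. Since $\tH_*(\Delta_X)$ embeds into $\tH_*(\Delta_W)$, it is concentrated in a degree $r(F) \in \{i, j\}$. Now (\ref{eq-alexander}) shows that $\lk_N F$ has the homology of a sphere of dimension
\[
|W| - 3 - r(F) - |F|.
\]

If $F \subseteq F'$ are non-empty faces of $N$, then Lemma \ref{lem-tight}(a) gives $r(F) = r(F')$. As $N$ is connected, $r(F)$ does not depend on $F$. Therefore $N$ is a homology manifold of dimension $p$ or $p+k$. Since $H_{p+k}(N) \neq 0$, it has dimension $p+k$ and is orientable. Its top homology is one-dimensional, so $k > 0$.

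Poincar\'e duality provides $H_k(N) \cong H^p(N) \neq 0$. Strictly between $0$ and $p+k$, the complex $N$ has homology only in degree $p$. We conclude that $p = k$. Finally, (iii) holds because the cup product on $H^k(N)$ is non-degenerate.
\end{proof}

\section{The conjecture of K\"uhnel and Lutz} \label{sec-conj}

Throughout this section $K$ has characteristic two. Homology, tightness, and graded Betti numbers are not affected by field extensions, so we may enlarge $K$ as needed.

Our first goal is to show that $n = i+2j+4$ implies tightness. This is essentially Murai's argument \cite{Murai}, with the Lefschetz theorem for polytopes replaced by the following result. We include the details in order to cover all complexes of type $(i,j)$.

\begin{theorem}[\cite{PP}, \cite{APP}, \cite{KX}; cf.\ also \cite{Adiprasito}] \label{thm-wlp}
Let $L$ be a complex such that the link of each face $F$, including $F = \emptyset$, has the mod $2$ homology of $S^{d-1-|F|}$. Then, over a suitable extension $K$ of $\F_2$, there are a linear system of parameters $l_1, \dots, l_d$ of $K[L]$ and a linear form $l$ such that $K[L]/(l_1, \dots, l_d, l)$ vanishes in all degrees greater than $\frac{d}{2}$.
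\end{theorem}

Let $\Delta$ have type $(i,j)$. For $v \in V$, we regard $K[\lk v]$ as a module over the polynomial ring with $n-1$ variables indexed by $V \setminus \{v\}$. Let $A_v$ be its quotient given by Theorem \ref{thm-wlp}. Then $A_v = S/J$, where $S$ is a polynomial ring in $c := n-d-2$ variables with homogeneous maximal ideal $\fm$. The Betti numbers of $A_v$ are taken over $S$. The following estimates are instances of those in \cite{MN} and \cite{Nagel}.

\begin{lemma} \label{lem-betti}
For all $q, s \geq 0$ we have:
\begin{itemize}
\item[(a)] $\beta_{q,s}(K[\lk v]) \leq \beta_{q,s}(A_v) + \beta_{c+1-q,\, n-1-s}(A_v)$.
\item[(b)] $\beta_{s-i,s}(A_v) = 0$ if $s \leq i$, and otherwise
\[
\beta_{s-i,s}(A_v) \leq \binom{s-1}{i} \binom{c+i}{s}.
\]
If $c > 0$ and equality holds for $s = i+1$, then $A_v = S/\fm^{i+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The ring $B := K[\lk v]/(l_1, \dots, l_d)$ has the same graded Betti numbers as $K[\lk v]$, over a polynomial ring $\overline{R}$ with $\overline{R}/(l) = S$. Computing Koszul homology first with respect to $l$, we obtain exact sequences
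\[
\Tor^S_{q-1}((0 :_B l)(-1), K) \to \Tor^{\overline{R}}_q(B, K) \to \Tor^S_q(A_v, K).
\]
Since $B$ is Gorenstein of socle degree $d$, we have $0 :_B l \cong \Hom_K(A_v, K)(-d)$. Thus the first module is, in degree $s$, dual to $[\Tor^S_{c+1-q}(A_v, K)]_{c+d+1-s}$.

(b) The first claim is clear. Let $q := s-i > 0$. Then $[\Tor^S_q(A_v,K)]_s \cong [\Tor^S_{q-1}(J,K)]_s$ is a quotient of the space of Koszul cycles in $\bigwedge^{q-1} [S]_1 \otimes [J]_{i+1}$. This space is contained in the corresponding one for $\fm^{i+1}$, which equals $[\Tor^S_{q-1}(\fm^{i+1},K)]_s$. By the Eagon-Northcott resolution, the latter has the stated dimension. Equality for $s = i+1$ says that $J$ has $\dim_K [S]_{i+1}$ minimal generators of degree $i+1$. This forces $J = \fm^{i+1}$.
\end{proof}

We combine this with the averaged Morse inequalities of Bagchi and Datta (\cite{BD}, \cite{Bagchi}).

\begin{proposition} \label{prop-if}
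If $\Delta$ has type $(i,j)$ over $\F_2$ and $n = i+2j+4$, then $\Delta$ is tight.
\end{proposition}

\begin{proof}
Given an ordering of $V$, let $X_v$ be the set of predecessors of $v$, and put
\[
m_r := \sum_v \dim_K H_r(\Delta_{X_v \cup \{v\}}, \Delta_{X_v}) = \sum_v \dim_K \tH_{r-1}((\lk v)_{X_v}).
\]
The long exact sequences of these pairs give $b_r(\Delta) \leq m_r$. If equality holds for all $r$, then all connecting maps vanish, so $H_*(\Delta_X) \to H_*(\Delta)$ is injective for every initial segment $X$. Let $\mu_r$ be the average of $m_r$ over all orderings. Since $\sum_r b_r(\Delta) = 4$, it suffices to show $\sum_r \mu_r \leq 4$.

A given $s$-subset of $V \setminus \{v\}$ equals $X_v$ with probability $1/(n \binom{n-1}{s})$. Hence (\ref{eq-hochster}) gives the first of the following formulas, while the second is a definition:
\[
\mu_r = \sum_{v, s} \frac{\beta_{s-r,s}(K[\lk v])}{n \binom{n-1}{s}}, \qquad
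\alpha_r := \sum_{v, s} \frac{\beta_{s-r,s}(A_v)}{n \binom{n-1}{s}}.
\]
Lemma \ref{lem-betti}(a) yields $\mu_r \leq \alpha_r + \alpha_{d-r}$, and $\alpha_r = 0$ for $r > \frac{d}{2}$ by Theorem \ref{thm-wlp}. So $b_i(\Delta) \leq \mu_i$ implies $\alpha_i \geq 1$, both for $i < j$ and for $i = j$. On the other hand, $c+i = n-j-2$, and Lemma \ref{lem-betti}(b) provides
\begin{align*}
\alpha_i & \leq \sum_{s > i} \binom{s-1}{i} \frac{\binom{n-j-2}{s}}{\binom{n-1}{s}} \\
& = \frac{1}{\binom{n-1}{j+1}} \sum_{s > i} \binom{s-1}{i} \binom{n-1-s}{j+1}
= \frac{\binom{n-1}{i+j+2}}{\binom{n-1}{j+1}} = 1.
\end{align*}
Thus equality holds in Lemma \ref{lem-betti}(b), and $A_v = S/\fm^{i+1}$ for every $v$. As $\fm^{i+1}$ has a linear resolution, we get $\alpha_0 = \alpha_i = 1$ and $\alpha_r = 0$ otherwise. It follows that $\sum_r \mu_r \leq 4$.
\end{proof}

It remains to decide when the second case of Theorem \ref{thm-two} occurs. Now we take $K = \F_2$.

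\begin{definition}
A complex $\Delta$ of type $(i,j)$ over $\F_2$ is {\em exceptional} if $i < j$ and the Steenrod square $\Sq^k : H^i(\Delta) \to H^j(\Delta)$ is not zero.
\end{definition}

This property depends only on the homotopy type of $\Delta$. We detect it on $N$ by the method of Thom's non-embedding theorem.

\begin{lemma} \label{lem-steenrod}
Let $\Delta$ have type $(i,j)$ over $\F_2$, where $i < j$, and let $u$ generate $\tH^p(N)$. Then $\Delta$ is exceptional if and only if $\Sq^k u \neq 0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-N}, $\Delta$ is exceptional if and only if $\Sq^k$ is non-zero on $H^i(\Delta_W)$. The complex $\Delta_W$ lies in the boundary sphere of the simplex on $W$, and its complement there is homotopy equivalent to $N$. By a theorem of Thom (\cite{Thom}; cf.\ \cite{SE}, Chapter III), Alexander duality identifies $\Sq^k$ on $\Delta_W$ with the transpose of the conjugate operation $\overline{\Sq}{}^k$ on $N$. The conjugates are defined by $\overline{\Sq}{}^0 = 1$ and $\sum_{r=0}^t \Sq^{r} \overline{\Sq}{}^{t-r} = 0$ for $t > 0$. Since $N$ has no cohomology strictly between the degrees $p$ and $p+k$, this relation gives $\overline{\Sq}{}^k u = \Sq^k u$.
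\end{proof}

\begin{theorem} \label{thm-main}
Let $\Delta$ be a complex of type $(i,j)$ over $\F_2$ with $n$ vertices.
\begin{itemize}
\item[(a)] If $\Delta$ is not exceptional, then $n \geq i+2j+4$, and equality holds if and only if $\Delta$ is tight.
\item[(b)] If $\Delta$ is exceptional, then $n \geq 3j+4$. If it is also tight, then $n = 3j+4$ and $j-i \in \{1, 2, 4, 8\}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{lem-N} and Proposition \ref{prop-if}, we only have to exclude that $\Delta$ is tight and $p > 0$. In this case Theorem \ref{thm-two} gives $p = k$ and $\Sq^k u = u^2 \neq 0$. This contradicts Lemma \ref{lem-steenrod}.

(b) The operation $\Sq^k$ vanishes on classes of degree less than $k$. Hence Lemma \ref{lem-steenrod} gives $p \geq k$, that is, $n \geq 3j+4$. If $\Delta$ is tight, then we are in the second case of Theorem \ref{thm-two}. By Adams' theorem \cite{Adams}, a space with cohomology ring $\F_2[u]/(u^3)$ has $\deg u \in \{1,2,4,8\}$.
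\end{proof}

The conjecture is a special case.

\begin{corollary} \label{cor-conj}
A triangulation of $S^i \times S^j$, $1 \leq i \leq j$, is tight if and only if it has exactly $i+2j+4$ vertices.
\end{corollary}

\begin{proof}
If $i < j$, then the generator of $H^i(S^i \times S^j)$ is pulled back from $S^i$, so $\Sq^k$ annihilates it. Thus Theorem \ref{thm-main}(a) applies in all cases.
\end{proof}

K\"uhnel and Lutz \cite{KL} also conjectured that tight triangulations minimize all face numbers. For the number of vertices we obtain:

\begin{corollary} \label{cor-minimal}
Let $M$ be a closed connected manifold whose mod $2$ Betti numbers have sum four. Then every tight triangulation of $M$ has the least number of vertices among all triangulations of $M$.
\end{corollary}

\begin{proof}
By Poincar\'e duality, all triangulations of $M$ have the same type $(i,j)$ over $\F_2$. Either all or none of them are exceptional. Now use Theorem \ref{thm-main}.
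\end{proof}

\begin{example}
The simply connected $5$-manifold $SU(3)/SO(3)$ has second integral homology group of order two. Thus its triangulations have type $(2,3)$ over $\F_2$ and are exceptional. The tight triangulation with $13 = 3j+4$ vertices in \cite{KL} shows that the second case of Theorem \ref{thm-two} does occur. Here $N$ is a real projective plane.
\end{example}

\section{Tightness over other fields} \label{sec-fields}

Theorem \ref{thm-two} holds over every field, but Lemma \ref{lem-steenrod} is specific to characteristic two. In other characteristics we have to study the second case of Theorem \ref{thm-two} more closely. We begin with its empty simplices.

\begin{lemma} \label{lem-generators}
Let $\Delta$ be $K$-tight of type $(i,j)$ over $K$ with $p > 0$. Then every empty simplex of $\Delta$ has $i+2$ vertices.
\end{lemma}

\begin{proof}
We know that $i < j$ and $n = 3j+4$. The boundary of an empty simplex is non-zero in $\tH_*(\Delta)$, and it is not all of $\Delta$. So each empty simplex has $i+2$ or $j+2$ vertices. Call the latter {\em large}, and assume that a large one exists.

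Let $b$ be a cocycle generating $H^j(\Delta)$. Define a $(j+1)$-cochain $g$ on the full simplex on $V$ by $g(T) := b(\partial T)$ if $T$ is a large empty simplex, and $g(T) := 0$ otherwise. We claim that $\delta g(X) = 0$ whenever $|X| = j+3$. This is clear unless $X$ contains a large empty simplex. In that case $\beta_X = 1$ by Lemma \ref{lem-tight}, because $V \setminus X$ has $2j+1 > d+1$ elements and so is not a face. Hence $X$ contains no empty simplex with $i+2$ vertices. Thus $b$ is defined on all $j$-simplices in $X$, and $g = \delta b$ on $X$. The claim follows.

Write $g = \delta \gamma$. The restriction of $\gamma$ to $\Delta$ is a cocycle that does not vanish on the boundary of a large empty simplex. So it generates $H^j(\Delta)$, and by Lemma \ref{lem-N} it is not a coboundary on $\Delta_W$. Therefore $\gamma$ is not a cocycle on the full simplex on $W$. This means that $W$ contains a large empty simplex $T$. But then $W \setminus T$ is a facet of $N$ of dimension $k$, whereas $N$ is pure of dimension $2k$.
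\end{proof}

We also need K\"uhnel's inequality, proved by Novik and Swartz \cite{NS}. It says that an orientable homology $2k$-manifold $N$ with $m$ vertices satisfies
\begin{equation} \label{eq-kuehnel}
(-1)^k \binom{2k+1}{k} (\chi(N) - 2) \leq \binom{m-k-2}{k+1},
\end{equation}
with equality if and only if any $k+1$ vertices form a face.

\begin{theorem} \label{thm-fields}
Let $\Delta$ be a $K$-tight triangulation of $S^i \times S^j$, $1 \leq i \leq j$, with $n \neq i+2j+4$ vertices. Then $\chara K \neq 2$, $n = 3j+4$, both $i$ and $j$ are odd, and $i+4 \leq j < 2i$.
\end{theorem}

\begin{proof}
Corollary \ref{cor-conj} gives $\chara K \neq 2$. Theorem \ref{thm-two} gives $k > 0$ and $n = 3j+4$. Since $u^2 \neq 0$, the number $k$ is even. We have to show that $k < i$, that $k \neq 2$, and that $i$ is odd.
\smallskip

{\em Step 1}: $k < i$. We have $\chi(N) = 3$, so by (\ref{eq-kuehnel}) the complex $N$ has at least $3k+3$ vertices. As $|W| = 2k+i+3$, we get $k \leq i$.

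Assume $k = i$. Then $N$ has vertex set $W$, and any $k+1$ vertices form a face. Thus its non-empty induced subcomplexes have no reduced homology below degree $k$. By (\ref{eq-lefschetz}), the map $H_r(N) \to H_r(N, N_X)$ is onto for $r > k$ and all $X$. So $N$ is $K$-tight. Lemma \ref{lem-tight}, applied to $N$, shows that exactly one of any two complementary subsets of $W$ is a face of $N$. (This is the complementarity of \cite{AM}.) Hence $N = N^\vee = \Delta_W$. By Lemma \ref{lem-N}, the generator of $H^i(\Delta)$ then has non-zero square, which is false for $S^i \times S^j$.
\smallskip

For the other steps put $\Sigma := \Delta^\vee$. Lemma \ref{lem-N} gives $\Delta \subseteq \Sigma$, and $\Sigma \setminus \Delta$ consists of the sets $X$ such that neither $X$ nor $V \setminus X$ is a face of $\Delta$. Lemmas \ref{lem-tight} and \ref{lem-generators} show:
\begin{equation} \label{eq-sphere}
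\text{If } X \in \Sigma \setminus \Delta, \text{ then } \Delta_X \text{ has the $K$-homology of } S^i.
\end{equation}
This applies also to all non-faces contained in $X$. Hence, by (\ref{eq-alexander}), the complex $(\Delta_X)^\vee$ has dimension $|X|-i-3$, and it and all its links have the $K$-homology of spheres of their dimensions.
\smallskip

{\em Step 2}: $k \neq 2$. Assume $k = 2$. In this step we use coefficients in $\F_2$. Let $X \in \Sigma \setminus \Delta$. By the above, $(\Delta_X)^\vee$ is $\{\emptyset\}$, a pair of points, or a strongly connected closed pseudomanifold. So $H^i(\Delta_X) \cong \F_2$, and $\tH^r(\Delta_X) = 0$ for $r < i$.

A non-face with $i+3$ elements lies in $\Sigma \setminus \Delta$, because its complement has more than $d+1$ elements. Thus it contains exactly two empty simplices. Therefore the indicator function of the empty simplices is a cocycle on the full simplex, say $\delta \gamma$. The class of $\gamma$ in $H^i(\Delta)$ is non-zero on the boundary of every empty simplex. It follows that $H^r(\Delta) \to H^r(\Delta_X)$ is bijective for $r \leq i$.

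We apply this to $V \setminus X$. By (\ref{eq-lefschetz}), the map $H_r(\Delta) \to H_r(\Delta, \Delta_X)$ is bijective for $r \geq j$. So $H_r(\Delta_X) \to H_r(\Delta)$ is injective for $r \geq j-1 = i+1$, and hence for all $r$. Injectivity is clear for faces, and it holds for their complements by Lemma \ref{lem-N}. Thus $\Delta$ is $\F_2$-tight, contrary to Corollary \ref{cor-conj}.
\smallskip

{\em Step 3}: $i$ is odd. Assume that $i$ is even. Then $j$ and $n$ are even, too. We return to coefficients in $K$. Extend a cocycle generating $H^i(\Delta)$ to a cochain on the full simplex, and let $g$ be its coboundary. By tightness and Lemma \ref{lem-generators}, the support of $g$ is exactly the set of empty simplices.

By (\ref{eq-sphere}), the open set $Y := |\Sigma| \setminus |\Delta|$ has the local homology of a manifold of dimension $n-i-3$. It is oriented by the cycle of $\Sigma$ that is dual to $g$. Lefschetz duality gives $H^q(Y) \cong H_{n-i-3-q}(\Sigma, \Delta)$. The reduced homology of $\Delta$ lies in the degrees $r = i, j, d$, and that of $\Sigma$ in the corresponding degrees $n-3-r$. The former are even and the latter are odd. Thus the long exact sequence of the pair shows that $H^*(Y)$ has a basis of six elements, of degrees
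\begin{equation} \label{eq-degrees}
0, \quad k, \quad 2k, \quad j, \quad j+k, \quad j+2k.
\end{equation}

For disjoint sets $A, B \subseteq V$, let $C(A,B)$ be the face of the cube $[0,1]^V$ on which the coordinates in $A$ are one and those in $B$ are zero. Let $Q$ be the union of the faces $C(A,B)$ with $A, B \notin \Delta$. The triangulation of the cube by chains of subsets restricts on $Q$ to the order complex of $\Sigma \setminus \Delta$, which is a deformation retract of $Y$. So $Q$ is connected and $\chi(Q) = 6$. The link of $C(A,B)$ in $Q$ is the join of $(\Delta_A)^\vee$ and $(\Delta_B)^\vee$. Hence $Q$ is a homology manifold of dimension $n-2i-4 = j+2k$. The antipodal map $\iota$ of the cube exchanges $C(A,B)$ and $C(B,A)$, so it acts freely on the cells of $Q$.

We claim that $Q$ has an $\iota$-invariant fundamental cycle. The chain complex of the cube is the tensor product of those of $n$ intervals. Up to regrading, it is the exterior algebra on $x_v, y_v$ $(v \in V)$ modulo the relations $x_v y_v = 0$. Here $x_A y_B$ corresponds to $\pm C(A,B)$, and the differential is multiplication by $\sum_v (x_v - y_v)$. On a single interval, $\iota$ sends $1$ to $-1$ and exchanges $x_v$ and $y_v$. So $\iota$ acts as $(-1)^n$ times the algebra automorphism $x_v \mapsto -y_v$, $y_v \mapsto -x_v$. Put $g(x) := \sum_T g(T) x_T$. Since $\delta g = 0$, we have $(\sum_v x_v)\, g(x) = 0$. Thus $z := g(x) g(y)$ is a cycle whose support consists of all top cells of $Q$. As $n$ and $i$ are even,
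\[
\iota(z) = g(y) g(x) = z.
\]

Since $\chara K \neq 2$, it follows that the $\iota$-invariant part of $H^*(Q)$ satisfies Poincar\'e duality in the even dimension $j+2k$. Step 1 gives $j > 2k$, so the middle degree $k + \frac{j}{2}$ does not occur in (\ref{eq-degrees}). Hence the invariant part has even Euler characteristic. But $\iota$ acts freely, so this Euler characteristic is $\chi(Q)/2 = 3$, a contradiction.
\end{proof}

Together with Proposition \ref{prop-if}, this gives:

\begin{corollary} \label{cor-fields}
Let $1 \leq i \leq j$, and assume that $ij$ is even, or $j \leq i+3$, or $j \geq 2i$. Then, for a triangulation $\Delta$ of $S^i \times S^j$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Delta$ is $K$-tight for some field $K$;
\item[(b)] $\Delta$ is $\F_2$-tight;
\item[(c)] $\Delta$ has $i+2j+4$ vertices.
\end{itemize}
\end{corollary}

\begin{remark}
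The assumption holds whenever $i+j$ is odd or at most $13$. Conditions (b) and (c) are equivalent without it, by Corollary \ref{cor-conj}. The smallest case in which we do not know whether (a) implies (b) is that of a triangulation of $S^5 \times S^9$ with $31$ vertices.
\end{remark}

\end{document}
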